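\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Poi}{\mathbf{Poi}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\epsilon}

\title{Testing Log-Concavity of Distributions\\ in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to test whether a distribution over the hypergrid $[n]^d$ is \emph{log-concave}, meaning that its logarithm extends to a concave function on $\R^d$. To our knowledge, the answer was known only for $d=1$.

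For every fixed $d$, with $N=n^d$, we show that the sample complexity at total variation distance $\eps$ is
\[
\widetilde\Theta\left(\frac{\sqrt N+\min\{N,\eps^{-d/2}\}}{\eps^2}\right).
\]
The hidden factors are powers of $\log(1/\eps)$, and they affect only the second term. The upper bound rests on confidence bands for log-concave distributions on a lattice. The lower bound uses priors with matching moments.

We also determine the sample complexity of testing log-concavity of densities on $[0,1]^d$ against $\beta$-H\"older alternatives. It is $\Theta(\eps^{-2-d/(2\beta)})$ for $\beta<1$ and $\widetilde\Theta(\eps^{-2-d/2})$ for $1\le\beta\le2$.

\medskip\noindent
\textbf{Keywords:} Property Testing; Log-Concave Distributions; Moment Matching; Lattice Polytopes
\end{abstract}

\section{Introduction}

Log-concavity is one of the most widely used shape assumptions for multivariate data. On the integer lattice, it covers discrete Gaussians, multinomials, products of Poisson or geometric distributions, and the uniform distribution on the lattice points of any convex set. Many methods for estimation and sampling depend on this assumption, so one would like to check it from data.

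In the testing problem, an algorithm receives samples from an unknown distribution over $[n]^d$. It must decide whether the distribution is log-concave or $\eps$-far from every log-concave distribution. On the line, the problem is well understood. The first testers were given in \cite{ADK15,CDGR18}, and the bound was improved to $O(\sqrt n/\eps^2)+\widetilde O(\eps^{-5/2})$ in \cite{CDS18}. Cheng, Kane, and Zheng \cite{CKZ24} showed that the better of this bound and the trivial bound $O(n/\eps^2)$ is optimal up to logarithmic factors.

For $d\ge2$, we are not aware of an earlier tester whose sample complexity is polynomially smaller than the domain size $N=n^d$, even for constant $\eps$. The obstacle is geometric. On the line, the level sets of a log-concave distribution are intervals. In higher dimensions they are lattice polytopes, which can have polynomially many faces and can be so thin that volumes say little about their lattice points.

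\paragraph{Our results and approaches:}
We settle the problem in every fixed dimension, up to powers of $\log(1/\eps)$. For $n\ge4$ and sufficiently small $\eps$, the sample complexity has three regimes:
\[
\begin{array}{c|c|c}
n\le\eps^{-1/2} & \eps^{-1/2}\le n\le\eps^{-1} & n\ge\eps^{-1}\\ \hline
\rule{0pt}{16pt}\widetilde\Theta(N/\eps^2) & \widetilde\Theta(\eps^{-(d+4)/2}) & \widetilde\Theta(\sqrt N/\eps^2)
\end{array}
\]
When $N\ge\eps^{-d}\log^4(1/\eps)$, the answer is $\Theta(\sqrt N/\eps^2)$ with no logarithmic loss. In this range, log-concavity is as easy to test as uniformity. We do not determine the exact logarithmic factors elsewhere, and we do not optimize the dependence on $d$. In more detail, we prove the following.
\begin{enumerate}
\item We give a lower bound that matches all three regimes (Theorem~\ref{thm:lower}). The hard instances are discrete Gaussians whose curvature is changed at random inside many disjoint balls.
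\item We show that around a typical point of a log-concave distribution, there is a heavy symmetric set of lattice points on which the log-probability is almost affine (Theorem~\ref{thm:structure}). No assumption is made on the shape of the support.
\item We compute pointwise confidence bands of total width $\eps$, on a set of mass $1-\eps$, from $O(\eps^{-(d+4)/2}\log^2(N/\eps))$ samples (Theorem~\ref{thm:band}). A weighted $\chi^2$ statistic turns these bands into a polynomial-time tester (Theorem~\ref{thm:upper}).
\item We transfer the upper and lower bounds to densities on the unit cube (Theorem~\ref{thm:density}). The exponent stops improving at smoothness $\beta=1$ and stays fixed for $1\le\beta\le2$.
\end{enumerate}

\paragraph{Other related work}
Tests of log-concavity for densities were proposed in \cite{Wal02,CSS10}. Dunn, Gangrade, Wasserman, and Ramdas \cite{DGWR21} gave a test that is valid in finite samples in any dimension, together with asymptotic consistency results. Learning a log-concave density on $\R^d$ in total variation takes $\widetilde\Theta(\eps^{-(d+4)/2})$ samples \cite{KDR19}; see also \cite{DKS17}. A learner alone does not give a good tester, because tolerant identity testing needs $\Omega(N/\log N)$ samples in general \cite{VV11}.

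Our lower bound uses two priors with equal low-order moments. One obeys a one-sided constraint, while the other has an atom that violates it. Aliakbarpour, Gouleakis, Peebles, Rubinfeld, and Yodpinyanee \cite{AGPRY19}, building on Wu and Yang \cite{WY19}, used this device for testing bigness and monotonicity. The one-dimensional log-concavity bound of \cite{CKZ24} uses priors of the same kind. In the white noise model, Juditsky and Nemirovski \cite{JN02} showed that testing convexity can be nearly as hard as estimation. The $\sqrt N/\eps^2$ term comes from the standard perturbation argument \cite{Pan08,ADK15}.

The last step of our tester is a reweighted form of the statistic in \cite{ADK15}. Confidence bands obtained from local averages and a shape constraint appear in \cite{Dum03,DMS24} for regression and in \cite{WASB20} for univariate log-concave densities. Our geometric argument is a lattice counterpart of the theory of floating bodies and Macbeath regions \cite{BL88}. It uses Andrews' bound on the number of vertices of a lattice polytope \cite{And63}, in the form proved in \cite{AGPSW17}. The passage from this bound to halfspace depth by means of a random sublattice appears in \cite[Section~5.2]{DLC26}. We include that argument for completeness.

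\section{Preliminaries}

Let $\Gamma=[n]^d=\{1,\dots,n\}^d$ and $N=n^d$, where $n\ge2$. Distributions on $\Gamma$ are extended by zero to $\Z^d$. We write $p(S)=\sum_{x\in S}p(x)$ and $d_{TV}(p,q)=\frac12\|p-q\|_1$. Logarithms are natural. The dimension $d$ is fixed, and all implied constants may depend on it.

\paragraph{Log-concavity.}
A function $p:\Gamma\to[0,\infty)$ is \emph{log-concave} if $p=e^{\phi}$ on $\Gamma$ for some concave $\phi:\R^d\to[-\infty,\infty)$. This is the usual notion of convex extensibility \cite{Mur03}, applied to $-\log p$. For $d=1$ it agrees with the definition in \cite{CDS18,CKZ24}. The \emph{canonical extension} of a log-concave distribution is the smallest such $\phi$. It equals $-\infty$ outside the convex hull of the support. On that polytope it is a minimum of finitely many affine functions.

\begin{defn}
A distribution $p$ is \emph{$\eps$-far from log-concave} if $d_{TV}(p,q)\ge\eps$ for every log-concave distribution $q$. A \emph{log-concavity tester} receives $n$, $\eps$, and independent samples from $p$. It must satisfy the following with probability at least $2/3$.
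\begin{itemize}
\item It outputs \textsf{accept} when $p$ is log-concave.
\item It outputs \textsf{reject} when $p$ is $\eps$-far from log-concave.
\end{itemize}
\end{defn}

\begin{remark}\label{rem:trivial}
Any distribution on $\Gamma$ can be learned to distance $\eps/3$ from $O(N/\eps^2)$ samples. Hence this many samples always suffice for testing.
\end{remark}

\paragraph{Poisson sampling.}
Let $\lambda$ be a finite measure. For a bounded function $a>-1$, let $\Lambda_a$ be the likelihood ratio of the Poisson process with intensity $(1+a)\lambda$ to the process with intensity $\lambda$. Under the latter process, we have the standard identity
\begin{equation}\label{eq:poisson}
\E[\Lambda_a\Lambda_{a'}]=\exp\left(\int aa'\,d\lambda\right).
\end{equation}

\begin{remark}\label{rem:poisson}
Consider two random intensities, each of total mass at least $s_0\ge400$. Suppose that after normalization the first is always log-concave, and the second is $\eps$-far from log-concave with probability at least $0.99$. If the two resulting mixtures of Poisson processes are within total variation distance $0.01$, then every tester needs more than $s_0/2$ samples.

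Indeed, each process has at least $s_0/2$ points with probability at least $0.99$. Listed in random order, these points are independent samples from the normalized intensity. A tester using at most $s_0/2$ samples would therefore distinguish the mixtures with advantage at least $1/3-0.03$.
\end{remark}

\section{Overview of Our Techniques}

\subsection{A lower bound for the log-concavity testing problem}

In Section~\ref{sec:lower}, we start with a concave quadratic and choose $m$ disjoint balls in the grid. Each ball receives a parameter $t$ that controls its curvature. For $0\le t\le1$ the function remains concave, and at $t=1$ it is affine near the center of the ball. For $t>1$ it is strictly convex there.

We draw the parameters from one of two priors with $L=\Theta(\log m)$ matching moments. The first is supported on $[0,1]$, while the second puts constant mass at $1+L^{-2}$. Distinguishing the priors takes about $\eps^{-2}$ samples per ball, and there is room for about $\min\{N,\eps^{-d/2}\}$ balls.

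\begin{restatable*}{theorem}{lowerthm}\label{thm:lower}
Let $n\ge4$, let $\eps>0$ be sufficiently small in terms of $d$, and put $M=\min\{N,\ \eps^{-d/2}/\log^d(1/\eps)\}$. Every log-concavity tester over $[n]^d$ uses
\[
\Omega\left(\frac{\sqrt N}{\eps^2}+\frac{M}{\eps^2\log^3M}\right)
\]
samples.
\end{restatable*}

\subsection{From lattice polytopes to almost affine neighborhoods}

A typical point $x$ may never appear in the sample, so its probability must be inferred from its neighbors. For this we need a heavy set, symmetric about $x$, on which $\log p$ is almost affine. In Section~\ref{sec:structure}, we find such sets by working in the region below the graph of $\log p$, which is convex in $\R^{d+1}$. Few lattice points of a convex set have a small symmetric neighborhood inside that set. Applying this fact just below the graph gives the neighborhoods we need. The argument counts lattice points throughout, so thin supports need no separate treatment.

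\subsection{Upper bound results}

In Section~\ref{sec:upper}, we estimate the masses of polynomially many simple sets. By concavity, these estimates certify bounds $\ell(x)\le p(x)\le u(x)$ at every point. The tester discards the points where the bounds are far apart and runs a $\chi^2$-type test on the rest. Each point is weighted according to the width of its band. As a result, we only need the \emph{sum} of the widths to be $O(\eps)$.

\begin{restatable*}{theorem}{upperthm}\label{thm:upper}
For $0<\eps\le1/2$, there is a log-concavity tester over $[n]^d$ that uses
\[
O\left(\frac{\sqrt N}{\eps^2}+\frac{\log^2(1/\eps)}{\eps^{(d+4)/2}}\right)
\]
samples. For fixed $d$, it runs in time polynomial in $N$ and $1/\eps$.
\end{restatable*}

Running times count arithmetic operations, comparisons, exponentials, and logarithms at unit cost. Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with Remark~\ref{rem:trivial}, give the three regimes in the introduction. Section~\ref{sec:density} treats densities.

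\section{A Lower Bound for the Log-Concavity Testing Problem}\label{sec:lower}

The proof uses three lemmas. The first certifies distance from log-concavity, the second supplies the priors, and the third shows that the priors are hard to distinguish. They are proved in Section~\ref{sec:lower-aux}.

\begin{lemma}\label{lem:triple}
Let $0<\sigma\le1$. Suppose that a function $p$ is at least $\tau>0$ at the three points $x-v,x,x+v$, and that $p(x-v)p(x+v)\ge e^{2\sigma}p(x)^2$. Then for every log-concave $q$, the sum of $|p-q|$ over these points is at least $\tau\sigma/3$.
\end{lemma}

\begin{lemma}\label{lem:priors}
For every integer $L\ge1$, there are random variables $V\in[0,1]$ and $V'\in[0,1]\cup\{1+L^{-2}\}$ whose first $L$ moments agree, with $\Pr[V'=1+L^{-2}]\ge2/5$.
\end{lemma}

\begin{lemma}\label{lem:close}
Let $\lambda$ be a measure of total mass $\mu$, and let $b$ be a function with $0\le b\le\alpha\le1/4$. Let $\mathcal P_t$ be the law of the Poisson process with intensity $e^{-tb}\lambda$. If $V,V'\in[0,2]$ have the same first $L$ moments and $\mu\alpha^2\le L/128$, then
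\[
d_{TV}(\E\mathcal P_V,\E\mathcal P_{V'})\le e^{-2L/5}.
\]
\end{lemma}

\lowerthm

\begin{proof}
We prove the two terms separately.

\medskip\noindent\textbf{The first term.}
Let $\zeta=96\eps\le1/2$. Choose $T=\lfloor n/4\rfloor n^{d-1}$ disjoint blocks of four consecutive points in direction $e_1$, so that $N/8\le T\le N/4$. On each block, add $\pm(\zeta/N)(1,-1,1,-1)$ to the uniform distribution, with independent uniform signs. Every block contains three consecutive values $(1+\zeta,1-\zeta,1+\zeta)/N$. By Lemma~\ref{lem:triple}, the $\ell_1$-distance to any log-concave distribution is at least $T\zeta/(6N)\ge2\eps$.

Take $\Poi(s)$ samples. By \eqref{eq:poisson}, the $\chi^2$-divergence of this mixture from the uniform case is
\begin{equation}\label{eq:paninski}
\cosh(4s\zeta^2/N)^T-1\le\exp(2s^2\zeta^4/N)-1.
\end{equation}
For $s=\sqrt N/(100\zeta^2)$, the total variation distance is below $0.01$. Remark~\ref{rem:poisson} gives the bound $\Omega(\sqrt N/\eps^2)$.

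\medskip\noindent\textbf{The construction for the second term.}
Let $C_0$ be a large constant, fixed below in terms of $d$ alone. Let $c_0$ be sufficiently small in terms of $d$ and $C_0$, and put $k=\lfloor c_0M^{1/d}\rfloor$. We may assume that $k$ exceeds any given constant, since otherwise the first term dominates. Set
\[
m=k^d,\qquad L=\lceil5\log m\rceil,\qquad \alpha=C_0L^2\eps.
\]
Since $L=O(\log(1/\eps))$, the choice of $c_0$ ensures that $k\le n/(9d)$ and $\alpha k^2\le1$. Next set
\[
h=\left\lfloor\frac{n}{9dk}\right\rfloor\ge\frac{n}{18dk},\qquad r=4dh,\qquad \kappa=\frac{\alpha}{r^2}.
\]
The \emph{centers} are the $m$ points whose coordinates all lie in $\{r+1+9dhi:0\le i<k\}$. The closed balls of radius $r$ around the centers are disjoint and lie in $[1,n]^d$. Each contains at most $(9dh)^d\le N/m$ lattice points.

Fix a smooth convex function $\psi:[0,\infty)\to[0,1/2]$ with $\psi(a)=1/2-a$ for $a\le1/4$ and $\psi(a)=0$ for $a\ge3/4$. Then $-1\le\psi'\le0$. For a vector $t=(t_z)\in[0,2]^m$ indexed by the centers, define
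\[
\phi_t(x)=-\kappa\|x\|_2^2-\alpha\sum_z t_z\,\psi\left(\frac{\|x-z\|_2^2}{r^2}\right).
\]
Let $p_t$ be the distribution on $\Gamma$ proportional to $e^{\phi_t}$. On $[0,n]^d$ we have $\kappa\|x\|_2^2\le21d\,\alpha k^2\le21d$. Hence $e^{-22d}\le e^{\phi_t}\le1$ there, and $p_t\ge e^{-22d}/N$ on $\Gamma$.

Outside the balls, the Hessian of $\phi_t$ is $-2\kappa I$. In the ball around $z$, it is
\begin{equation}\label{eq:hessian}
-2\kappa(1+t_z\psi')I-\frac{4\kappa t_z\psi''}{r^2}(x-z)(x-z)^{\mathsf T}.
\end{equation}
In the first family, the $t_z$ are independent copies of the variable $V$ from Lemma~\ref{lem:priors}. Then \eqref{eq:hessian} is negative semidefinite, so $p_t$ is log-concave. In the second family, the $t_z$ are independent copies of $V'$.

\medskip\noindent\textbf{The second family is far from log-concave.}
Since $m$ is large, with probability at least $0.99$ there are at least $m/5$ centers with $t_z=1+L^{-2}$. Within distance $r/2$ of such a center, the Hessian equals $2\kappa L^{-2}I$. Consider the triples
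\[
z+y-he_1,\quad z+y,\quad z+y+he_1,\qquad y\in\{0,\dots,h-1\}^d.
\]
They are disjoint and lie within distance $h\sqrt{d+3}\le r/2$ of $z$. Each satisfies the hypothesis of Lemma~\ref{lem:triple} with
\[
\sigma=\frac{\kappa h^2}{L^2}=\frac{C_0\eps}{16d^2}\le1,\qquad \tau=\frac{e^{-22d}}{N}.
\]
In total there are at least $mh^d/5\ge N/(5(18d)^d)$ such triples. Thus every log-concave distribution is at $\ell_1$-distance at least $e^{-22d}\sigma/(15(18d)^d)$ from $p_t$. We fix $C_0$ so that this is at least $2\eps$.

\medskip\noindent\textbf{The families are hard to distinguish.}
Put $s=mL/(128\alpha^2)$, and consider the Poisson process on $\Gamma$ with intensity $(s/N)e^{\phi_t}$. Outside the balls, its law does not depend on $t$. Under either prior, the processes in different balls are independent of each other and of the process outside.

In the ball around $z$, apply Lemma~\ref{lem:close} with $\lambda(x)=(s/N)e^{-\kappa\|x\|_2^2}$ and $b(x)=\alpha\psi(\|x-z\|_2^2/r^2)$. Its hypotheses hold because $\mu\le s/m$ and $\alpha\le k^{-2}\le1/4$. Summing over the balls, the two mixtures are within total variation distance $me^{-2L/5}\le1/m\le0.01$. The total intensity is always at least $e^{-22d}s$. Remark~\ref{rem:poisson} now gives the lower bound
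\[
\Omega(s)=\Omega\left(\frac{m}{\eps^2L^3}\right)=\Omega\left(\frac{M}{\eps^2\log^3M}\right).\qedhere
\]
\end{proof}

\subsection{Proof of auxiliary lemmas}\label{sec:lower-aux}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
If the conclusion fails, then $|q/p-1|<\sigma/3$ at all three points. Since $\log\frac{1+a}{1-a}\le3a$ for $0\le a\le1/3$, we get
\[
\frac{q(x-v)q(x+v)}{q(x)^2}>e^{2\sigma}\left(\frac{1-\sigma/3}{1+\sigma/3}\right)^2\ge1.
\]
This contradicts the log-concavity of $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priors}]
Let $t_*=1+L^{-2}$, and let $t_j=(1+\cos(j\pi/L))/2$ for $0\le j\le L$. By Lagrange interpolation, every polynomial $f$ of degree at most $L$ satisfies
\begin{equation}\label{eq:lagrange}
f(t_*)=\sum_{j=0}^Lc_jf(t_j),\qquad\text{where } c_j=\prod_{i\ne j}\frac{t_*-t_i}{t_j-t_i}.
\end{equation}
The sign of $c_j$ is $(-1)^j$, and $\sum_jc_j=1$. Let $T_L$ be the Chebyshev polynomial of degree $L$. Taking $f(t)=T_L(2t-1)$ gives
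\[
\sum_j|c_j|=T_L(1+2L^{-2})\le T_L(\cosh(2/L))=\cosh2<4.
\]
Hence $S=\sum_{j\text{ even}}c_j=1+\sum_{j\text{ odd}}|c_j|$ is at most $5/2$. Let $V$ take the value $t_j$ with probability $c_j/S$ for even $j$. Let $V'$ take the value $t_j$ with probability $|c_j|/S$ for odd $j$, and the value $t_*$ with probability $1/S$. The moments agree by \eqref{eq:lagrange}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
By \eqref{eq:poisson}, the inner product in $L^2(\mathcal P_0)$ of the likelihood ratios of $\mathcal P_t$ and $\mathcal P_{t'}$ is
\[
\Phi(t,t')=\exp\left(\int(e^{-tb}-1)(e^{-t'b}-1)\,d\lambda\right).
\]
This is an entire function of $(t,t')$; write it as $\sum_{i,j\ge0}a_{ij}t^it'^j$. For complex $|t|\le4$, we have $|e^{-tb}-1|\le e^{4\alpha}-1\le8\alpha$. So $|\Phi|\le e^{64\mu\alpha^2}\le e^{L/2}$ when $|t|,|t'|\le4$. Cauchy's estimate gives $|a_{ij}|\le e^{L/2}4^{-i-j}$.

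Let $m_i=\E[V^i]-\E[V'^i]$. Then $m_i=0$ for $i\le L$, and $|m_i|\le2^i$ for all $i$. Bounding the $L^1(\mathcal P_0)$ norm by the $L^2(\mathcal P_0)$ norm, we obtain
\[
4\,d_{TV}(\E\mathcal P_V,\E\mathcal P_{V'})^2\le\sum_{i,j}a_{ij}m_im_j\le e^{L/2}\left(\sum_{i>L}2^{-i}\right)^2=e^{L/2}4^{-L}\le e^{-4L/5}.\qedhere
\]
\end{proof}

\section{From Lattice Polytopes to Almost Affine Neighborhoods}\label{sec:structure}

Let $p$ be a log-concave distribution on $\Gamma$ with canonical extension $\phi$. For $x$ in the support of $p$ and $\eta>0$, define
\[
B_\eta(x)=\left\{v\in\R^d:\ \phi(x+v)+\phi(x-v)\ge2\phi(x)-2\eta\ \text{ and }\ \phi(x\pm v)\ge\phi(x)-2\right\}.
\]
This set is compact, convex, and symmetric about the origin. Let $b_\eta(x)=|B_\eta(x)\cap\Z^d|$.

Fix $0<\delta\le1/2$, and put
\begin{equation}\label{eq:w}
J=\log(N/\delta)+2,\qquad w=\delta^{(d+2)/2}/J.
\end{equation}
The \emph{scales} are the numbers $\delta,2\delta,4\delta,\dots$ that are less than $1$. If $p(x)\ge\delta/N$, let $\eta(x)$ be the smallest scale $\eta$ such that
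\begin{equation}\label{eq:resolved}
\eta\,p(x)\,b_\eta(x)\ge w.
\end{equation}
If there is no such scale, or if $p(x)<\delta/N$, let $\eta(x)=1$. In Section~\ref{sec:upper}, $\eta(x)$ will control the relative accuracy with which we can certify $p(x)$.

\begin{theorem}\label{thm:structure}
Every log-concave distribution $p$ on $\Gamma$ satisfies $\sum_xp(x)\eta(x)=O(\delta)$.
\end{theorem}

For a finite set $A\subset\R^D$ and $x\in A$, let $\sym_A(x)$ be the number of vectors $v$ such that both $x+v$ and $x-v$ lie in $A$. We use the following count, which is proved in Section~\ref{sec:structure-aux}.

\begin{lemma}\label{lem:wet}
Let $D\ge2$, and let $A$ be the set of points of a full-rank lattice in a compact convex subset of $\R^D$. For every real $k>0$,
\[
|\{x\in A:\sym_A(x)\le k\}|\le C_D\,k^{2/(D+1)}|A|^{(D-1)/(D+1)},
\]
where $C_D$ depends only on $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
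The points with $p(x)<\delta/N$ or $\eta(x)=\delta$ contribute at most $2\delta$. Split the remaining points into sets $X_j$ according to the integer $j=\lfloor\phi(x)\rfloor$. At most $J$ of these sets are non-empty. For each such $j$, define
\[
A_j=\{(y,t)\in\Z^d\times\delta\Z:\ j-1\le t\le\min\{\phi(y),j+1\}\},
\]
and let $n_j=|\{y\in\Gamma:\phi(y)\ge j-1\}|$. The set $A_j$ has the form required by Lemma~\ref{lem:wet}, with $D=d+1$. Also $|A_j|\le(2/\delta+1)n_j\le3n_j/\delta$.

Fix $x\in X_j$. Since $\eta(x)>\delta$, there is a scale $\eta\ge\eta(x)/2$ at which \eqref{eq:resolved} fails. There are at least $\eta/\delta$ values $t\in\delta\Z\cap[\phi(x)-\eta,\phi(x)]$, and $(x,t)\in A_j$ for each of them.

For such a $t$, suppose that $(x+v,t+\tau)$ and $(x-v,t-\tau)$ both lie in $A_j$. Then
\[
\phi(x+v)+\phi(x-v)\ge2t\ge2\phi(x)-2\eta,\qquad \phi(x\pm v)\ge j-1\ge\phi(x)-2.
\]
Thus $v\in B_\eta(x)\cap\Z^d$. Given $v$, the number $\tau\in\delta\Z$ lies in $[t-\phi(x-v),\ \phi(x+v)-t]$. By concavity, this interval has length at most $2\phi(x)-2t\le2\eta$. Since \eqref{eq:resolved} fails,
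\[
\sym_{A_j}(x,t)\le\frac{3\eta}{\delta}\,b_\eta(x)\le\frac{3w}{\delta p(x)}\le\frac{3we^{-j}}{\delta}.
\]
Each $x\in X_j$ therefore gives at least $\eta(x)/(2\delta)$ points that are counted by Lemma~\ref{lem:wet} with $k=3we^{-j}/\delta$. It follows that
\[
\sum_{x\in X_j}\frac{\eta(x)}{2\delta}\le C_{d+1}\left(\frac{3we^{-j}}{\delta}\right)^{2/(d+2)}\left(\frac{3n_j}{\delta}\right)^{d/(d+2)}.
\]
The powers of $\delta$ cancel. As $p(x)\le e^{j+1}$ on $X_j$, we obtain
\[
\sum_{x\in X_j}p(x)\eta(x)=O\left(w^{2/(d+2)}(e^jn_j)^{d/(d+2)}\right).
\]
Finally, $\sum_je^jn_j\le\sum_y\sum_{j\le\phi(y)+1}e^j\le5\sum_yp(y)=5$. By H\"older's inequality, the sum over the at most $J$ non-empty sets $X_j$ is $O((wJ)^{2/(d+2)})=O(\delta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wet}}\label{sec:structure-aux}

We need one result from the geometry of numbers.

\begin{theorem}[\cite{AGPSW17}, building on \cite{And63}]\label{thm:andrews}
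Let $D\ge2$. A polytope with vertices in $\Z^D$ that contains $m$ points of $\Z^D$ has at most $(3D)^{5D}m^{(D-1)/(D+1)}$ vertices.
\end{theorem}

More precisely, \cite{AGPSW17} bounds the number of vertices by $(3D)^{5D}k^{(D-1)/(D+1)}$ when $k\ge1$ of the lattice points are not vertices, and by $2^D$ when $k=0$. The polytope need not be full-dimensional. By an affine change of coordinates, the theorem holds for any translate of a full-rank lattice.

We also use two elementary facts, both of a standard kind.

\begin{lemma}\label{lem:doubling}
If $B=-B\subset\R^D$ is compact and convex, and $a\ge1$, then
\[
|aB\cap\Z^D|\le(2a+1)^D|B\cap\Z^D|.
\]
\end{lemma}

\begin{proof}
Choose a maximal set $X\subseteq aB\cap\Z^D$ in which no difference of distinct points lies in $B$. The sets $x+\frac12B$, for $x\in X$, are disjoint and lie in $(a+\frac12)B$. Comparing volumes in the span of $B$ gives $|X|\le(2a+1)^D$. By maximality, the sets $x+(B\cap\Z^D)$ cover $aB\cap\Z^D$.
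\end{proof}

\begin{lemma}\label{lem:cap}
Let $K\subset\R^D$ be a convex body with the origin in its interior. There is a closed halfspace $H\ni0$ such that $K\cap H\subseteq(D+1)(K\cap-K)$.
\end{lemma}

\begin{proof}
Let $a$ be the centroid of the polar body $K^\circ$. Minkowski's centroid inclusion states that $a-K^\circ\subseteq D(K^\circ-a)$. Hence $K^\circ-K^\circ\subseteq(D+1)(K^\circ-a)$. Since $0\in K^\circ$, we get $a\pm z/(D+1)\in K^\circ$ for every $z\in K^\circ$.

If $y\in K$ and $\langle a,y\rangle\ge0$, it follows that $|\langle z,y\rangle|\le D+1$ for every $z\in K^\circ$. That is, $\pm y\in(D+1)K$. Take $H=\{y:\langle a,y\rangle\ge0\}$, or any halfspace through the origin if $a=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wet}]
We may assume that $A=K\cap\Z^D$. We may also assume $k\ge1$, since $\sym_A(x)\ge1$ always. Replacing $K$ by a small neighborhood adds no lattice points and puts all of $A$ in the interior of $K$.

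Let $X=\{x\in A:\sym_A(x)\le k\}$ and $k'=(2D+3)^Dk$. For $x\in X$, the body $(K-x)\cap(x-K)$ contains at most $k$ lattice points. By Lemmas~\ref{lem:doubling} and~\ref{lem:cap}, there is a closed halfspace $H_x\ni x$ with $|A\cap H_x|\le k'$.

We now use a random sublattice, as in \cite[Section~5.2]{DLC26}. Choose a prime $P\in(2k',4k']$ and a uniformly random $\xi\in(\Z/P\Z)^D$. Partition $A$ into classes $A^{(1)},\dots,A^{(P)}$ according to $\langle\xi,y\rangle\bmod P$. Each non-empty class is the intersection of $K$ with a translate of a full-rank lattice. By Theorem~\ref{thm:andrews} and concavity, the total number of vertices of the polytopes $\conv A^{(i)}$ is at most
\begin{equation}\label{eq:vertices}
(3D)^{5D}\sum_i|A^{(i)}|^{(D-1)/(D+1)}\le(3D)^{5D}P^{2/(D+1)}|A|^{(D-1)/(D+1)}.
\end{equation}

Fix $x\in X$ and $y\in A\cap H_x$ with $y\ne x$. Then $y-x\notin P\Z^D$, because otherwise the segment $[x,y]$ would contain more than $k'$ points of $A\cap H_x$. So $y$ falls in the class of $x$ with probability $1/P$. By a union bound, with probability at least $1/2$ the point $x$ is the only member of its class in $H_x$. In that case it is a vertex of the convex hull of its class. The expected total number of vertices is therefore at least $|X|/2$. Comparing with \eqref{eq:vertices} proves the lemma.
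\end{proof}

\section{Algorithms with Near-Optimal Sample Complexity}\label{sec:upper}

\subsection{An Algorithm for Confidence Bands}

\begin{theorem}\label{thm:band}
Let $0<\rho\le1/2$. There is an algorithm that draws $O(\rho^{-(d+4)/2}\log^2(N/\rho))$ samples from $p$, runs in time polynomial in $N/\rho$, and outputs functions $\ell:\Gamma\to[0,\infty)$ and $u:\Gamma\to[0,\infty]$. Put
\[
G=\{x\in\Gamma:\ 0<\ell(x)\le u(x)\le2\ell(x)\}.
\]
If $p$ is log-concave, then with probability at least $0.99$ we have $\ell\le p\le u$ on $\Gamma$ and
\begin{equation}\label{eq:width}
p(\Gamma\setminus G)+\sum_{x\in G}(u(x)-\ell(x))\le\rho.
\end{equation}
\end{theorem}

We first describe the algorithm. Let $\delta$ be a sufficiently small constant multiple of $\rho$, and let $w$ be as in \eqref{eq:w}.

\paragraph{Test sets.}
A \emph{frame} $F$ is a possibly empty list of linearly independent vectors $v_i\in\Z^d\cap[-n,n]^d$. Define
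\[
\Pi_F=\left\{\sum_ia_iv_i:|a_i|\le1\right\},\qquad W_j(F)=\left(\frac1{jd}\,\Pi_F\right)\cap\Z^d\quad\text{for }j\in\{1,2,4\}.
\]
For the empty frame, $\Pi_F=\{0\}$. A \emph{tilt} for $F$ is a linear functional $\theta$ that vanishes on the orthogonal complement of the span of $F$ and satisfies $\theta(v_i)\in\delta\Z\cap[-2,2]$ for all $i$. The \emph{test sets} are
\[
S(x,F,H)=(x+W_2(F))\cap H\cap\Gamma\qquad\text{and}\qquad T(x,F)=(x+W_4(F))\cap\Gamma,
\]
where $x\in\Gamma$, $F$ is a frame, and $H$ is a closed halfspace containing $x$. Halfspaces cut out $N^{O(1)}$ distinct subsets of $\Gamma$, and these can be listed in polynomial time. Hence there are $N^{O(1)}$ test sets, and each frame has $O(\delta^{-d})$ tilts.

\paragraph{Estimates.}
Put $c_1=\frac12e^{-2}(8d+1)^{-d}$ and $\gamma=\sqrt{c_1w\delta}/8$. Draw $s_1=\lceil C\gamma^{-2}\log N\rceil$ samples for a large constant $C$, and let $\hat p$ be their empirical distribution. For each test set $S$, let
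\[
p^-(S)=\max\left\{\sqrt{\hat p(S)}-\gamma,\,0\right\}^2,\qquad p^+(S)=\left(\sqrt{\hat p(S)}+\gamma\right)^2.
\]

\paragraph{The band.}
The algorithm outputs
\begin{align}
\ell(x)&=\max_{F,\theta}\ \min_{H\ni x}\ \frac{p^-(S(x,F,H))}{\sum_{y\in S(x,F,H)}e^{\theta(y-x)}},\label{eq:ell}\\[4pt]
u(x)&=\min_F\left(\frac{p^+(T(x,F))}{\sum_{v\in W_4(F)}\sqrt{\ell(x+2v)}}\right)^2.\label{eq:u}
\end{align}
Here $\theta$ ranges over the tilts for $F$. We set $\ell=0$ outside $\Gamma$, and a ratio with zero denominator is $+\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
The sample size and running time follow from the description. The relative entropy between Bernoulli distributions with means $a$ and $b$ is at least $(\sqrt a-\sqrt b)^2$. So the Chernoff bound gives
\[
\Pr\left[\left|\sqrt{\hat p(S)}-\sqrt{p(S)}\right|>\gamma\right]\le2e^{-s_1\gamma^2}.
\]
With probability at least $0.99$, no test set has such a deviation. Assume this from now on. Then $p^-(S)\le p(S)\le p^+(S)$ for every test set, and $\sqrt{p^\pm(S)}$ is within $2\gamma$ of $\sqrt{p(S)}$. In particular, for $0<\eta\le1$,
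\begin{equation}\label{eq:relative}
p(S)\ge64\gamma^2/\eta^2\quad\Longrightarrow\quad e^{-\eta}p(S)\le p^-(S)\le p^+(S)\le e^{\eta}p(S).
\end{equation}
Let $p$ be log-concave with canonical extension $\phi$.

\medskip\noindent\textbf{The band contains $p$.}
Fix $x$, $F$, and $\theta$, and let $U=\{y\in\Gamma:p(y)>p(x)e^{\theta(y-x)}\}$. Since $\phi-\theta$ is concave, $x\notin\conv U$. This also holds when $p(x)=0$. So some closed halfspace $H\ni x$ is disjoint from $U$. For this $H$, the ratio in \eqref{eq:ell} is at most $p(x)$. Hence $\ell\le p$.

Log-concavity now gives $p(x+v)\ge\sqrt{p(x)\ell(x+2v)}$ for every $v\in\Z^d$. Summing over $v\in W_4(F)$ shows that $p(x)\le u(x)$.

\medskip\noindent\textbf{The width at one point.}
Fix $x$ with $\eta=\eta(x)<1$. We claim that
\begin{equation}\label{eq:pointwise}
e^{-4\eta}p(x)\le\ell(x)\le u(x)\le e^{12\eta}p(x).
\end{equation}
Let $B=B_\eta(x)$. Among the bases of the span of $B\cap\Z^d$ that consist of points of $B\cap\Z^d$, choose one whose parallelepiped has the largest volume. This basis $F=(v_i)$ is a frame, because $x+v_i\in\Gamma$. By Cramer's rule, $B\cap\Z^d\subseteq\Pi_F$. By convexity and symmetry, $\frac1d\Pi_F\subseteq B$. Write $W_j=W_j(F)$. Lemma~\ref{lem:doubling} gives
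\[
|W_2|\ge|W_4|\ge(8d+1)^{-d}b_\eta(x).
\]
Every point of $x+W_1$ lies in $\Gamma$ and has mass at least $e^{-2}p(x)$. By \eqref{eq:resolved} and $\eta\ge\delta$, every set $S\subseteq x+W_1$ with $|S|\ge|W_4|/2$ satisfies
\begin{equation}\label{eq:heavy}
p(S)\ge c_1p(x)b_\eta(x)\ge c_1w/\eta\ge64\gamma^2/\eta^2.
\end{equation}

Since $\phi$ is a minimum of finitely many affine functions on its domain, there is a linear $\theta_0$ with $\phi(x+v)\le\phi(x)+\theta_0(v)$ for all $v$. For $v\in B$, we also have
\[
\phi(x+v)\ge2\phi(x)-2\eta-\phi(x-v)\ge\phi(x)+\theta_0(v)-2\eta.
\]
Moreover, $|\theta_0(v_i)|\le2$ because $\phi(x\pm v_i)\ge\phi(x)-2$. Round each $\theta_0(v_i)$ toward zero to a multiple of $\delta$. This defines a tilt $\theta$ with $|\theta-\theta_0|\le\delta\le\eta$ on $W_1$. With $\tilde p(y)=p(x)e^{\theta(y-x)}$, we conclude that
\begin{equation}\label{eq:affine}
e^{-3\eta}\tilde p(y)\le p(y)\le e^{3\eta}\tilde p(y)\qquad\text{for all }y\in x+W_1.
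\end{equation}

Let $z\in x+W_2$, and let $H\ni z$ be any closed halfspace. The set $S=S(z,F,H)$ lies in $x+W_1$. For each $v\in W_2$, it contains at least one of $z+v$ and $z-v$. So $|S|\ge|W_2|/2$. By \eqref{eq:relative}, \eqref{eq:heavy}, and \eqref{eq:affine},
\[
p^-(S)\ge e^{-4\eta}\sum_{y\in S}\tilde p(y)=e^{-4\eta}\tilde p(z)\sum_{y\in S}e^{\theta(y-z)}.
\]
Hence $\ell(z)\ge e^{-4\eta}\tilde p(z)$ for every $z\in x+W_2$. The case $z=x$ is the lower bound in \eqref{eq:pointwise}.

For $v\in W_4$ we have $2v\in W_2$, so $\sqrt{\ell(x+2v)}\ge e^{-2\eta}\sqrt{p(x)}\,e^{\theta(v)}$. The same three displays, applied to $T(x,F)=x+W_4$, give
\[
p^+(T(x,F))\le e^{4\eta}p(x)\sum_{v\in W_4}e^{\theta(v)}.
\]
Substituting these two bounds in \eqref{eq:u} yields $u(x)\le e^{12\eta}p(x)$. This proves \eqref{eq:pointwise}.

\medskip\noindent\textbf{The total width.}
If $\eta(x)\le1/25$, then $e^{16\eta(x)}\le1+25\eta(x)\le2$. By \eqref{eq:pointwise}, such a point lies in $G$ and satisfies $u(x)-\ell(x)\le25\eta(x)p(x)$. Any other point contributes at most $p(x)\le25\eta(x)p(x)$ to the left side of \eqref{eq:width}, since $u-\ell\le\ell\le p$ on $G$. By Theorem~\ref{thm:structure}, the total is $O(\delta)$. This is at most $\rho$ by the choice of $\delta$.
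\end{proof}

\subsection{An Algorithm for Testing Log-Concavity}

Let $\bar\ell$ be the smallest log-concave function on $\Gamma$ with $\bar\ell\ge\ell$. Explicitly, $\log\bar\ell(x)$ is the maximum of $\sum_y\lambda_y\log\ell(y)$ over all ways of writing $x$ as a convex combination $\sum_y\lambda_yy$ of points with $\ell(y)>0$. If there is no such combination, then $\bar\ell(x)=0$. This linear program has $d+1$ equality constraints, so it can be solved in polynomial time by listing its basic solutions. The tester is Algorithm~\ref{alg:test}.

\begin{algorithm}[ht]
\caption{Testing log-concavity over $[n]^d$.}\label{alg:test}
\begin{algorithmic}[1]
\Procedure{Log-Concavity-Test}{$n$, $\eps$, sample access to $p$}
\State $\rho\gets\eps/5$ and $s\gets1000\sqrt N/\rho^2$
\State Compute $\ell$, $u$, and $G$ by Theorem~\ref{thm:band}, and compute $\bar\ell$
\If{$\sum_G\ell<1-\rho$ \textbf{or} $\sum_G(u-\ell)>\rho$ \textbf{or} $\sum_\Gamma\bar\ell>1$}\label{line:check}
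\State \textbf{Return} \textsf{reject}
\EndIf
\State $a_x\gets u(x)-\ell(x)+\rho\,\ell(x)+\rho/N$ for each $x\in G$
\State Draw $\Poi(s)$ fresh samples, and let $X_x$ be the number equal to $x$
\State $Z\gets\sum_{x\in G}\big((X_x-s\ell(x))^2-X_x\big)/(s^2a_x)$
\State \textbf{Return} \textsf{accept} if $Z\le2\rho$, and \textsf{reject} otherwise
\EndProcedure
\end{algorithmic}
\end{algorithm}

\upperthm

\begin{proof}
We first analyze $Z$ for an arbitrary distribution $p$, conditioned on a band that passes the checks in line~\ref{line:check}. These checks imply $\sum_Ga_x\le3\rho$. Define
\[
\Delta=\sum_{x\in G}\frac{(p(x)-\ell(x))^2}{a_x},\qquad \bar\Delta=\max\{\Delta,\rho\},\qquad Y=\sum_{x\in G}\frac{p(x)^2}{a_x^2}.
\]
The $X_x$ are independent Poisson variables with means $sp(x)$. Thus $\E[Z]=\Delta$, and
\[
\Var[Z]=\sum_{x\in G}\left(\frac{2p(x)^2}{s^2a_x^2}+\frac{4p(x)(p(x)-\ell(x))^2}{sa_x^2}\right)\le\frac{2Y}{s^2}+\frac{4\Delta\sqrt Y}{s}.
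\]
Since $a_x\ge\rho\ell(x)$ and $a_x\ge\rho/N$,
\[
Y\le2\sum_{x\in G}\frac{\ell(x)^2+(p(x)-\ell(x))^2}{a_x^2}\le\frac{2N}{\rho^2}+\frac{2N\Delta}{\rho}.
\]
By the choice of $s$, we have $Y/s^2\le4\cdot10^{-6}\bar\Delta^2$. Therefore $\Var[Z]\le\bar\Delta^2/100$.

\medskip\noindent\textbf{Completeness case:}
Let $p$ be log-concave, and assume that the conclusion of Theorem~\ref{thm:band} holds. By \eqref{eq:width}, we have $\sum_G(u-\ell)\le\rho$ and $\sum_G\ell\ge1-\rho$. Since $p$ is a log-concave majorant of $\ell$, we also have $\bar\ell\le p$. So all three checks pass.

On $G$ we have $0\le p(x)-\ell(x)\le u(x)-\ell(x)\le a_x$. Hence $\Delta\le\sum_G(u-\ell)\le\rho$. By Chebyshev's inequality, $\Pr[Z>2\rho]\le0.01$.

\medskip\noindent\textbf{Soundness case:}
Let $p$ be $\eps$-far from log-concave, and suppose that the checks pass. The distribution $q=\bar\ell/\sum_\Gamma\bar\ell$ is log-concave and satisfies $q\ge\ell$. Thus $\|q-\ell\mathbf 1_G\|_1=1-\sum_G\ell\le\rho$.

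Let $E=\sum_G|p-\ell|$. Then $p(\Gamma\setminus G)=1-p(G)\le\rho+E$, and so
\[
10\rho=2\eps\le\|p-q\|_1\le E+(\rho+E)+\rho.
\]
Hence $E\ge4\rho$. By Cauchy--Schwarz, $\Delta\ge E^2/\sum_Ga_x\ge16\rho/3$. Chebyshev's inequality gives $\Pr[Z\le2\rho]\le\Pr[|Z-\Delta|\ge\Delta/2]\le0.04$.

\medskip\noindent\textbf{Sample complexity:}
The Poisson sample size exceeds $2s$ with probability less than $0.01$, and we may abort in that case. The total number of samples is then
\[
O\left(\sqrt N/\eps^2+\eps^{-(d+4)/2}\log^2(N/\eps)\right).
\]
If $N\le\eps^{-2d}$, then $\log(N/\eps)=O(\log(1/\eps))$. Otherwise $\eps^{-d/2}\log^2(N/\eps)=O(N^{1/4}\log^2N)$, and the first term dominates. This gives the stated bound. Every step takes polynomial time.
\end{proof}

\begin{remark}
In the completeness case, both $p$ and $q=\bar\ell/\sum_\Gamma\bar\ell$ dominate $\ell\mathbf 1_G$, so $d_{TV}(p,q)\le\rho$. Thus the band also gives a proper polynomial-time learner for log-concave distributions on $[n]^d$ that uses $O(\eps^{-(d+4)/2}\log^2(N/\eps))$ samples.
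\end{remark}

\section{From Hypergrids to Densities}\label{sec:density}

For densities, testing in total variation requires some regularity of the alternatives. For a function $f$ on $[0,1]^d$ and $0<\beta\le1$, let $\|f\|_{C^\beta}$ be the sum of $\sup|f|$ and the $\beta$-H\"older constant of $f$. For $1<\beta\le2$, let it be the sum of $\sup|f|$, $\sup\|\nabla f\|_2$, and the $(\beta-1)$-H\"older constant of $\nabla f$.

Fix $\beta\in(0,2]$ and $R>1$; constants in this section may depend on both. A tester must accept every log-concave density on $[0,1]^d$. It must reject every density $f$ with $\|f\|_{C^\beta}\le R$ that is $\eps$-far from all of them. In both cases it must succeed with probability at least $2/3$.

\begin{theorem}\label{thm:density}
For sufficiently small $\eps$, the sample complexity of this problem is $\Theta(\eps^{-2-d/(2\beta)})$ if $0<\beta<1$. If $1\le\beta\le2$, it lies between $\Omega(\eps^{-2-d/2}/\log^{d+3}(1/\eps))$ and $O(\eps^{-2-d/2}\log^2(1/\eps))$.
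\end{theorem}

\begin{proof}
For $x\in\Gamma$, let $Q_x=(x-[0,1]^d)/n$ and $p_f(x)=\int_{Q_x}f$. A convolution of log-concave functions is log-concave \cite{Pre73}, so $p_f$ is log-concave whenever $f$ is. Also, the map $f\mapsto p_f$ does not increase total variation distance.

\medskip\noindent\textbf{Upper bounds.}
Let $\beta'=\min\{\beta,1\}$ and $\|f\|_{C^\beta}\le R$. Suppose that $\|p_f-q\|_1\le\eps/2$ for a log-concave distribution $q=e^\phi$ on $\Gamma$. The function $g(y)=\min\{Ne^{\phi(ny)},R\}$ is log-concave on $[0,1]^d$. Let $\bar f$ and $\bar g$ be the step functions equal to $Np_f(x)$ and $g(x/n)$ on $Q_x$. Then $\|f-\bar f\|_1=O(n^{-\beta'})$. Since $\bar f\le R$, we also have $\|\bar f-\bar g\|_1\le\eps/2$.

For each $t\in(0,R)$, the set $\{g>t\}$ is a convex subset of the cube. It differs from $\{\bar g>t\}$ only within distance $\sqrt d/n$ of its boundary, a region of volume $O(1/n)$. Integrating over $t$ gives $\|g-\bar g\|_1=O(1/n)$.

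For a suitable $n=\Theta(\eps^{-1/\beta'})$, we conclude that $\|f-g\|_1<\eps$. Normalizing $g$ at most doubles this distance, so $f$ is not $\eps$-far from log-concave. Hence, if $f$ is $\eps$-far, then $p_f$ is $\eps/4$-far. Applying Theorem~\ref{thm:upper} to $p_f$ gives both upper bounds.

\medskip\noindent\textbf{Lower bound for $\beta<1$.}
Fix a smooth $\omega\ge0$ with compact support in $(0,1)^d$ and integral one. Given a perturbed distribution $p$ from the first part of the proof of Theorem~\ref{thm:lower}, let
\[
f(y)=1+(Np(x)-1)\,\omega(x-ny)\qquad\text{for }y\in Q_x.
\]
For small $\eps$ this is a density with $p_f=p$, so it is $\eps$-far from log-concave. Also $\|f-1\|_{C^\beta}=O(\eps n^\beta)$, which is at most $R-1$ for a suitable $n=\Theta(\eps^{-1/\beta})$. By \eqref{eq:poisson}, the bound \eqref{eq:paninski} holds with $\zeta^2$ replaced by $\zeta^2\int\omega^2$. Remark~\ref{rem:poisson} gives the lower bound $\Omega(n^{d/2}/\eps^2)$.

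\medskip\noindent\textbf{Lower bound for $1\le\beta\le2$.}
Use the second construction in the proof of Theorem~\ref{thm:lower}, with
\[
k=\lfloor c_0\eps^{-1/2}/\log(1/\eps)\rfloor,\qquad n=9dk,\qquad h=1.
\]
Let $f_t$ be the density on $[0,1]^d$ proportional to $e^{\phi_t(ny)}$. The function $y\mapsto\phi_t(ny)$ and its first two derivatives are $O(\kappa n^2)=O(\alpha k^2)$. For small enough $c_0$, we therefore have $\|f_t\|_{C^\beta}\le R$ for every $t\in[0,2]^m$. The densities in the first family are log-concave.

Rescale the cube to $[0,n]^d$. The density is then at least $e^{-22d}/N$. For each center $z$ with $t_z=1+L^{-2}$, apply Lemma~\ref{lem:triple} to the triple $z+y-e_1,\ z+y,\ z+y+e_1$, and integrate over $y\in[0,1)^d$. These triples fill three disjoint unit cubes within distance $r/2$ of $z$. We obtain the same bound on the distance as before.

Finally, take the Poisson process with intensity $(s/N)e^{\phi_t(x)}\,dx$ on $[0,n]^d$. Each ball has volume at most $N/m$, so Lemma~\ref{lem:close} applies with the same parameters. Remark~\ref{rem:poisson} gives the lower bound $\Omega(k^d/(\eps^2L^3))=\Omega(\eps^{-2-d/2}/\log^{d+3}(1/\eps))$.
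\end{proof}

\end{document}
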